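\documentclass[10pt,aps,prd,nofootinbib,amsfonts,amssymb,amsmath]{revtex4-2}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\Prob}{{\rm Prob}}

\begin{document}
\title{Exact null distribution of the pulsar-timing optimal statistic for
fitted, misspecified and non-Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the exact null distribution of the optimal cross-correlation
statistic (OS) for pulsar timing arrays when the noise model is fitted to, or
marginalized over, the data being searched. The usual generalized chi-squared
(GX2) distribution requires Gaussian noise of known covariance. We require
only that the noise be independent between pulsars and symmetric under a
change of sign. Conditionally on the data up to these signs, the OS of $M$
pulsars is a quadratic form in $M$ random signs, whose matrix consists of the
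observed pulsar-pair terms. We prove that its $p$-value never exceeds six
times the GX2 tail computed from this $M\times M$ matrix, and that no constant
below $4.81$ would do. An exact identity removes the factor of six. It gives a
valid $p$-value, resolved down to any fixed fraction of the GX2 tail $q$, from
$O(\ln^{3/2}(1/q))$ random trials instead of $O(1/q)$. These results hold for
any array, sampling and linear timing model. We also show that every test
that is exactly calibrated for unknown Gaussian noise must condition in this
way, identify the most powerful such test, and prove that the conditioning
costs no detection probability in the large-array limit.
\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}

Several pulsar timing arrays (PTAs) have found
evidence~\cite{NG15,EPTA,PPTA,CPTA} for the Hellings-and-Downs
correlations~\cite{HD} expected from a nanohertz gravitational-wave background
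(GWB). A detection claim calls for a false alarm probability of about
$3\times10^{-7}$~\cite{checklist}. It must be established from a single
dataset, in which the noise of each pulsar is only approximately understood.

The standard frequentist tool is the optimal statistic
(OS)~\cite{Anholm,Chamberlin,Vigeland}. For $M$ pulsars with post-fit residual
vectors $\mb r_a$, its signal-to-noise ratio is a sum over pairs,
\be
\hat\rho=\sum_{a<b}C_{ab}\,,\qquad
C_{ab}\equiv\mb r_a^T\mb Q_{ab}\mb r_b\,,\qquad C_{aa}\equiv0\,,
\label{e:C}
\ee
where the filter $\mb Q_{ab}=\mb Q_{ba}^T$ is built from a noise model. A
$p$-value assigned to $\hat\rho$ is {\em valid} if
\be
\Prob(p\le\alpha)\le\alpha\qquad\text{for all }\alpha\ge0
\label{e:valid}
\ee
under every noise distribution that the null hypothesis allows.

Hazboun {\em et al.}~\cite{Hazboun} showed that $\hat\rho$ has a generalized
chi-squared (GX2) distribution when the noise is Gaussian and its covariance
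is known. They left open the effects of estimating or marginalizing over the
noise parameters. Later work reduced the rank of the calculation~\cite{vH},
averaged the GX2 $p$-value over the noise posterior~\cite{Vallisneri}, and
improved the filter~\cite{vHAR}. None of these steps guarantees
\eqref{e:valid} for unknown noise, and van Haasteren~\cite{vH} has emphasized
that phase shifts~\cite{Taylor} and sky scrambles~\cite{Cornish} also depend
on the noise model. The dependence can be strong. Ditta {\em et
al.}~\cite{Ditta} simulated data from the NANOGrav noise posterior and
analyzed them with a fixed model. The false alarm rate of the OS at
$\alpha=10^{-3}$ was too large by a median factor of 15, and by up to 210.

The closest previous work avoids noise models by keeping only the Fourier
phases of the residuals~\cite{Grunthal,Ditta}. The null distribution is then
exact if the phase at each frequency can be rotated independently. Irregular
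sampling and the timing-model fit break that symmetry, and Ref.~\cite{Ditta}
notes that no exact statement is available once the noise is estimated from
the same irregularly sampled data. Under sign symmetry alone, it obtains the
mean and variance of its statistic. Discarding the amplitudes also lowers the
local efficacy in Gaussian noise to $\pi^2/16$ of that of the OS.

Here we obtain valid $p$-values for the OS itself, with fitted or marginalized
noise parameters, from sign symmetry alone. Let
$e_1\ge\dots\ge e_M$ be the eigenvalues of the observed matrix $\mb C$, and
define
\be
p_\pm(t)\equiv\Prob\Big(\sum_{a<b}\epsilon_a\epsilon_bC_{ab}\ge t\Big)\,,
\qquad
q(t)\equiv\Prob\Big(\frac12\sum_ie_iv_i^2\ge t\Big)\,.
\label{e:tails}
\ee
In these probabilities $\mb C$ is held fixed, the $\epsilon_a=\pm1$ are
independent fair signs, and the $v_i$ are independent standard normal
variables. Our main result is that $p_\pm(\hat\rho)$ is an exact conditional
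$p$-value, that
\be
p_\pm(\hat\rho)\le6\,q(\hat\rho)
\label{e:main}
\ee
for every dataset, and that $p_\pm$ has an exact representation,
Eq.~\eqref{e:exact}, that can be evaluated cheaply far into the tail. In
particular, $6\,q(\hat\rho)$ is a valid analytic $p$-value however wrong the
noise model is.

Randomization over signs, and the optimality theory of such tests, are
classical~\cite{LS,LR,Efron}. Our proof of \eqref{e:main} starts from the
third-moment method of Eaton~\cite{Eaton} and
Pinelis~\cite{Pinelis94,Pinelis98}, which gives a tail comparison with
constant $2e^3/9$ for linear forms in random signs and for their projections
onto subspaces. That method needs a log-concave reference tail, which a real
GX2 distribution need not have. Sharp Hanson-Wright
inequalities~\cite{Skorski} do cover indefinite quadratic forms, but they give
exponential bounds and not a fixed multiple of the GX2 tail.

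In Sec.~\ref{s:formalism} we prove the tail comparison and the exact
representation for a general matrix. In Sec.~\ref{s:application} we apply them
to the OS, find the most powerful valid test, and bound the tail of the phase
statistic of Ref.~\cite{Ditta}. Section~\ref{s:demo} treats two solvable
arrays and the large-array limit, where the distribution of
Ref.~\cite{Hazboun} is recovered. Section~\ref{s:discussion} describes the
limitations. Appendix~\ref{s:appendix} proves an inequality for the error
function.

\section{Mathematical formalism}
\label{s:formalism}

It costs nothing to treat signs and phases together. Let
$\bs\xi=(\bs\xi_1,\dots,\bs\xi_M)$ have independent blocks, with $\bs\xi_a$
uniform on the sphere of radius $\sqrt{m_a}$ in $\mathbb R^{m_a}$. Signs
correspond to $m_a=1$ and phases to $m_a=2$. Let $\mb C\ne\mb 0$ be a real
symmetric matrix whose diagonal blocks vanish, and put
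\be
X\equiv\frac12\bs\xi^T\mb C\bs\xi\,,\qquad
Y\equiv\frac12\mb g^T\mb C\mb g=\frac12\sum_ie_iv_i^2\,,\qquad
q(t)\equiv\Prob(Y\ge t)\,,
\ee
where $\mb g$ is a standard normal vector. Since ${\rm tr}\,\mb C=0$, there
are eigenvalues of both signs, so $q$ is continuous and $0<q(t)<1$. Throughout
this section we choose units in which the largest eigenvalue is $e_1=1$. Angle
brackets denote expectation values, and $x_+\equiv\max(x,0)$.

\subsection{Shape of the GX2 tail}
\label{s:shape}

Write $Y=U+R$, with $U\equiv v_1^2/2$ independent of $R$. Then
$q(t)=\langle\tau(t-R)\rangle$, where $\tau(u)\equiv\Prob(U\ge u)$ equals 1
for $u<0$, and
\be
\tau(u)={\rm erfc}\sqrt u
=\frac{e^{-u}}{\sqrt\pi}\int_0^\infty\frac{e^{-y}\,{\rm d}y}{\sqrt{u+y}}
\qquad(u\ge0)\,.
\label{e:tau}
\ee
As a mixture of log-convex functions, $\tau$ is log-convex on $[0,\infty)$.
For $v\ge0$ we therefore have $\tau(u)\ge\tau(u-v)\tau(v)$ when $u\ge v$, and
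the same holds for $u<v$ because $\tau$ is nonincreasing. Averaging over $R$,
and applying Jensen's inequality to \eqref{e:tau}, gives
\be
q(t-v)\le\frac{q(t)}{\tau(v)}\le q(t)\,e^v\sqrt{\pi(1+v)}\qquad(v\ge0)\,.
\label{e:left}
\ee

The following property will replace log-concavity. {\em For every $t$, at
least one of these statements holds:}
\begin{align}
{\rm(A)}\quad&q(t+v)\le q(t)\,e^{-\lambda v}\quad
\text{for some }0<\lambda\le1\text{ and all real }v\,;\nonumber\\
{\rm(B)}\quad&q(t+v)\le q(t)\,e^{-v}\quad\text{for all }v\ge0\,.
\label{e:AB}
\end{align}
{\em If the largest eigenvalue is degenerate, then} (A) {\em always holds.}

To prove this, take $0<\lambda<1$ and let
$\psi_\lambda(x)\equiv e^{\lambda x}q(x)$. If $f$ is the density of $Y$, then
\be
\psi_\lambda(x)=\int_x^\infty e^{-\lambda(y-x)}\,e^{\lambda y}f(y)\,{\rm d}y\,.
\ee
The factor $e^{\lambda y}f(y)$ is proportional to a GX2 density with
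eigenvalues $e_i/(1-\lambda e_i)$. So $\psi_\lambda$ is proportional to the
density of that variable minus an independent exponential variable. This is a
linear combination of independent gamma variables. Such combinations are
self-decomposable (of class $L$), and every self-decomposable distribution is
unimodal by Yamazato's theorem~\cite{Yamazato}. The continuous function
$\psi_\lambda$ is therefore first nondecreasing and then nonincreasing.

Let $I_-$ be the set of $\lambda\in(0,1)$ for which
$\psi_\lambda(x)>\psi_\lambda(t)$ at some $x<t$, and define $I_+$ likewise
with $x>t$. Both sets are open, and unimodality makes them disjoint. The set
$I_-$ contains all small $\lambda$, because $q(x)>q(t)$ for some $x<t$. If
some $\lambda$ lies in neither set, (A) holds. Otherwise $I_+$ is empty, since
$(0,1)$ is connected, and the limit $\lambda\to1$ gives (B).

Finally, if $e_2=e_1$, then $Y$ contains the independent unit exponential
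variable $(v_1^2+v_2^2)/2$. The argument leading to \eqref{e:left} now gives
$q(t-v)\le q(t)e^v$ for $v\ge0$. Hence (B) implies (A) with $\lambda=1$.

\subsection{Comparison with the GX2 tail}
\label{s:comparison}

We now show that, {\em for every real $t$,}
\be
\Prob(X\ge t)\le6\,q(t)\,,
\label{e:six}
\ee
{\em and that $6$ can be replaced by $2e^3/9<4.47$ if the largest eigenvalue
is degenerate.}

The first step is the moment inequality
\be
\langle(X-s)_+^3\rangle\le\langle(Y-s)_+^3\rangle\qquad\text{for all real }s\,.
\label{e:moment}
\ee
Fix all blocks except $\bs\xi_a$ at arbitrary values. Because the diagonal
blocks of $\mb C$ vanish, $X-s=c+u$, where $c$ is a constant and $u$ is linear
in $\bs\xi_a$, and so symmetrically distributed. A standard normal block can
be written as $\sqrt y\,\bs\xi_a$, with $y\sim\chi^2_{m_a}/m_a$ independent of
$\bs\xi_a$ and $\langle y\rangle=1$. The function
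$F(y)\equiv(c+u\sqrt y)_+^3+(c-u\sqrt y)_+^3$ has derivative
\be
F'(y)=3u^2\int_{-1}^1(c+ux\sqrt y)_+\,{\rm d}x\,.
\ee
The average of a convex function over an interval centred on $c$ cannot
decrease as the interval grows. Thus $F$ is convex, and
$\langle F(y)\rangle\ge F(1)$. Replacing $\bs\xi_a$ by a normal block
therefore cannot lower the left side of \eqref{e:moment}. Replacing the blocks
one at a time proves \eqref{e:moment}.

Markov's inequality and \eqref{e:moment} with $s=t-d$ give, for any $d>0$,
\be
\Prob(X\ge t)\le\frac{\langle(Y-t+d)_+^3\rangle}{d^3}
=\frac3{d^3}\int_{-d}^\infty(d+v)^2q(t+v)\,{\rm d}v\,.
\label{e:cubic}
\ee
In case (A), take $d=3/\lambda$. The right side is then at most
$(2e^3/9)\,q(t)$, as in Ref.~\cite{Pinelis98}.

In case (B), take $d=5/2$. The range $v\ge0$ contributes at most
$3(d^2+2d+2)\,q(t)/d^3=39.75\,q(t)/d^3$. For the range $v<0$ we use
\be
3\int_0^d(d-v)^2\tau(u-v)\,{\rm d}v\le54\,\tau(u)
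\qquad\text{for all real }u\,,
\label{e:54}
\ee
which is proved in Appendix~\ref{s:appendix}. Setting $u=t-R$ and averaging
over $R$ bounds this contribution by $54\,q(t)/d^3$. Since
$39.75+54=93.75=6d^3$, Eq.~\eqref{e:six} follows.

\subsection{Exact representation of the tail}
\label{s:exact}

We now specialize to signs, $\bs\xi=\bs\epsilon$, so that
$\Prob(X\ge t)=p_\pm(t)$. For $0\le\theta<1$ the matrix $\mb 1-\theta\mb C$ is
positive definite. Factor it as $\mb L^T\mb L$, with $\mb L$ lower triangular,
and define
\be
\ell_a\equiv L_{aa}^2\,,\qquad
h_a\equiv-L_{aa}\sum_{b<a}L_{ab}\epsilon_b\,.
\ee
The diagonal entries of $\mb 1-\theta\mb C$ equal 1, so $0<\ell_a\le1$. Also
$\det(\mb 1-\theta\mb C)=\prod_a\ell_a$. Using $\epsilon_a^2=1$,
\be
\theta X=\frac12\left(M-|\mb L\bs\epsilon|^2\right)
=\sum_a\left[\frac{1-\ell_a}2+h_a\epsilon_a-\frac{h_a^2}{2\ell_a}\right].
\ee
Exponentiating, we find
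$2^{-M}e^{\theta X}=\det(\mb 1-\theta\mb C)^{-1/2}\,
\nu(\bs\epsilon)\,\Omega(\bs\epsilon)$, where
\be
\nu(\bs\epsilon)\equiv\prod_a\frac{e^{h_a\epsilon_a}}{2\cosh h_a}\,,\qquad
\Omega(\bs\epsilon)\equiv\prod_a\sqrt{\ell_ae^{1-\ell_a}}\;
e^{-h_a^2/(2\ell_a)}\cosh h_a\,.
\ee
Since $h_a$ involves only earlier signs, $\nu$ is a probability distribution.
It can be sampled one sign at a time, in $O(M^2)$ operations. The inequalities
$\ell e^{1-\ell}\le1$, $\cosh h\le e^{h^2/2}$ and $\ell_a\le1$ show that
$0<\Omega\le1$. Summing $2^{-M}$ over the sign patterns with $X\ge t$ gives
{\em the exact identity}
\be
p_\pm(t)=B\,\Big\langle\Omega\,e^{-\theta(X-t)}\,1_{X\ge t}\Big\rangle_\nu\,,
\qquad
B\equiv e^{-\theta t}\prod_i(1-\theta e_i)^{-1/2}\,,
\label{e:exact}
\ee
{\em in which the averaged quantity lies between 0 and 1.}

The prefactor $B=\langle e^{\theta(Y-t)}\rangle$ is the Chernoff bound on the
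GX2 tail. We choose $\theta$ to minimize it. For $t>0$ this means solving
$\frac12\sum_ie_i/(1-\theta e_i)=t$, and for $t\le0$ it means $\theta=0$.
{\em With this choice,}
\be
B\le5\,(1+\Lambda)^{3/2}\,q(t)\,,\qquad\Lambda\equiv\ln\frac1{q(t)}\,.
\label{e:B}
\ee

To see this, put $q_*\equiv q(t)\sqrt{\pi(1+\Lambda)}$. For some
$0<\lambda\le1$ we have $q(t+v)\le\min(1,q_*e^{-\lambda v})$ for all real $v$.
In case (A) this is immediate. In case (B) it holds with $\lambda=1$: use
\eqref{e:left} for $-\Lambda\le v<0$, and note that $q_*e^{-v}>1$ for
$v<-\Lambda$. Now try $\theta=(1-\delta)\lambda$ with $\delta=1/(1+\Lambda)$:
\be
B=\theta\int_{-\infty}^\infty e^{\theta v}q(t+v)\,{\rm d}v
\le\theta\int_{-\infty}^\infty e^{\theta v}\min(1,q_*e^{-\lambda v})\,{\rm d}v
=\frac{q_*^{1-\delta}}\delta\,.
\ee
Since $q_*^{-\delta}\le e^{\delta\Lambda}\le e$ and $e\sqrt\pi<5$, this proves
\eqref{e:B}.

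\section{Application to the optimal statistic with fitted noise models}
\label{s:application}

\subsection{Null distribution and $p$-values}
\label{s:null}

Let $\mb r_a=\mb G_a^T\bs\delta\mb t_a$, where the fixed matrix $\mb G_a$
projects the linearized timing model out of the timing residuals. The OS is
\eqref{e:C} with
\be
\mb Q_{ab}={\cal N}^{1/2}\,\mb P_a^{-1}\tilde{\mb S}_{ab}\mb P_b^{-1}\,,\qquad
{\cal N}^{-1}=\sum_{a<b}{\rm tr}\big[\mb P_a^{-1}\tilde{\mb S}_{ab}
\mb P_b^{-1}\tilde{\mb S}_{ba}\big]\,.
\label{e:Q}
\ee
Here $\mb P_a$ is the modelled covariance of $\mb r_a$, and
$\tilde{\mb S}_{ab}$ is the cross-covariance produced by a GWB of unit
amplitude. Write
$\bs\epsilon\mb r\equiv(\epsilon_1\mb r_1,\dots,\epsilon_M\mb r_M)$. We make
two assumptions.
\begin{itemize}
\item[(i)] Under the null hypothesis, $\bs\epsilon\mb r$ and $\mb r$ have the
same distribution for every sign pattern $\bs\epsilon$.
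\item[(ii)] The filter may depend on the data, but
$\mb Q_{ab}(\bs\epsilon\mb r)=\mb Q_{ab}(\mb r)$.
\end{itemize}

Assumption (i) holds if the pulsars are independent and each $\mb r_a$ is
distributed as $-\mb r_a$. This includes all independent zero-mean Gaussian
noise, with or without a common-spectrum process. It also allows
nonstationarity, symmetric outliers and infinite variance. Any fixed linear
operation on a single pulsar preserves it, so irregular sampling and the
timing-model fit do no harm.

Assumption (ii) holds for the usual noise analyses. For an uncorrelated
Gaussian model with parameters $\bs\vartheta$, the log-likelihood is
\be
-\frac12\sum_a\Big[\mb r_a^T\mb P_a(\bs\vartheta)^{-1}\mb r_a
+\ln\det2\pi\mb P_a(\bs\vartheta)\Big]\,.
\ee
It is unchanged by sign flips, even if the model is wrong or some parameters
are shared between pulsars. The maximum-likelihood estimate, the posterior and
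the evidence are therefore unchanged too. So (ii) covers fitted parameters and
selection among such models. It also covers the posterior mean of the
noise-marginalized OS~\cite{Vigeland}, for which $\mb C$ is replaced by its
posterior mean.

Call the set of all $\bs\epsilon\mb r$ the {\em orbit} of the data. By (i),
the data are uniformly distributed on their orbit. By (ii),
\be
\hat\rho(\bs\epsilon\mb r)=\sum_{a<b}\epsilon_a\epsilon_bC_{ab}(\mb r)\,.
\ee
Hence {\em the null distribution of $\hat\rho$, given the orbit, has exactly
the tail $p_\pm(t)$ of Eq.~\eqref{e:tails}.} No noise fit has to be repeated.

The number $p_\pm(\hat\rho)$ is the fraction of the orbit on which the
statistic is at least as large as observed. It is at most $\alpha$ on no more
than a fraction $\alpha$ of each orbit. Combining this with \eqref{e:six}, we
obtain, {\em under} (i) {\em and} (ii),
\be
\Prob\big(6\,q(\hat\rho)\le\alpha\big)\le
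\Prob\big(p_\pm(\hat\rho)\le\alpha\big)\le\alpha\,.
\label{e:result}
\ee
(If $\mb C=\mb 0$, both tails equal 1.) When the only ties are between
$\bs\epsilon$ and $-\bs\epsilon$, the $p$-value $p_\pm(\hat\rho)$ is exactly
uniform on the multiples of $2^{1-M}$ in $(0,1]$. The $5\sigma$ level is thus
accessible for $M\ge23$.

The tail $q$ has a simple meaning. It is the GX2 tail of Ref.~\cite{Hazboun}
with the filter held fixed and the covariance of each pulsar replaced by the
observed outer product $\mb r_a\mb r_a^T$. Its eigenvalue problem has
dimension $M$, whatever the number of arrival times or frequencies.

To avoid the factor of six, we combine \eqref{e:exact} at $t=\hat\rho$ with
Huber's stopping rule~\cite{Huber}. Fix an integer $k\ge1$ and a number
$\eta>0$ in advance. In one trial, draw $\bs\epsilon$ from $\nu$ and accept it
with probability $\Omega\,e^{-\theta(X-t)}1_{X\ge t}$. Let the trials occur at
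the times of a simulated unit-rate Poisson process. Stop at the time $T$ of
the $k$th acceptance or at time $n\equiv kB/(\eta q)$, whichever comes first,
and report $\hat p\equiv kB/\min(T,n)$.

By \eqref{e:exact}, acceptances form a Poisson process of rate $p_\pm/B>0$. So
$\gamma\equiv Tp_\pm/(kB)$ is a gamma variable with mean 1 and variance $1/k$,
whatever the data are, and it is therefore independent of them. Thus
\be
\hat p=\max\left(\frac{p_\pm(\hat\rho)}\gamma,\ \eta\,q(\hat\rho)\right),
\qquad
\Prob(\hat p\le\alpha)\le\Prob\big(p_\pm(\hat\rho)\le\alpha\gamma\big)
\le\alpha\langle\gamma\rangle=\alpha\,.
\label{e:phat}
\ee
The reported value is valid for every $k$. Above the floor $\eta q$, it equals
the exact $p$-value up to a relative error of order $k^{-1/2}$. By
\eqref{e:B}, the expected number of trials is at most
\be
n\le\frac{5k}\eta\left(1+\ln\frac1{q(\hat\rho)}\right)^{3/2}.
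\label{e:cost}
\ee
Drawing uniform signs gives the same output distribution at $1/B$ times the
expected number of trials. For $q=2.87\times10^{-7}$, Eq.~\eqref{e:B} gives
$B<10^{-4}$, so the saving exceeds $10^4$ for every array.

\subsection{Necessity of the conditioning, and the most powerful test}
\label{s:optimal}

We next apply the arguments of Refs.~\cite{LS,LR} to see whether another
calibration could do better. Describe a test by the probability $\phi(\mb r)$
with which it claims a detection. Its orbit average is
$\bar\phi(\mb r)\equiv2^{-M}\sum_{\bs\epsilon}\phi(\bs\epsilon\mb r)$.

The uniform distribution on a single orbit describes independent symmetric
noise. A test whose false alarm probability is at most $\alpha$ for all such
noise must therefore have $\bar\phi\le\alpha$ everywhere.

The constraint remains for Gaussian noise if we ask for exact calibration.
Suppose that the false alarm probability equals $\alpha$ for all independent
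zero-mean Gaussian pulsars. Then
\be
\int\big[\bar\phi(\mb r)-\alpha\big]
\exp\Big(-\frac12\sum_a{\rm tr}\big[\mb W_a\mb r_a\mb r_a^T\big]\Big)
\,{\rm d}\mb r=0
\ee
for all positive-definite $\mb W_a$. The matrices $\mb r_a\mb r_a^T$ determine
the orbit, so $\bar\phi$ is a function of them. The left side is a Laplace
transform in these variables, and it vanishes on an open set. By uniqueness of
the transform, $\bar\phi=\alpha$ almost everywhere. So {\em every test that is
exactly calibrated for unknown Gaussian covariances is calibrated orbit by
orbit.}

Now let the signal hypothesis be zero-mean Gaussian, with a specified
positive-definite covariance $\bs\Sigma$. Its density is a function that is
constant on orbits, multiplied by $e^D$, where
\be
D(\mb r)\equiv-\sum_{a<b}\mb r_a^T(\bs\Sigma^{-1})_{ab}\,\mb r_b\,.
\label{e:D}
\ee
Subject to $\bar\phi\le\alpha$, the detection probability is largest when we
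maximize $\sum_{\bs\epsilon}\phi(\bs\epsilon\mb r)e^{D(\bs\epsilon\mb r)}$ on
each orbit. This is done by claiming a detection on the fraction $\alpha$ of
the orbit where $D$ is largest, randomizing at the boundary.

Equation~\eqref{e:D} is the ``NPMV'' statistic of Ref.~\cite{vHAR}, where it
was derived as the best cross-correlation approximation to the Neyman-Pearson
statistic. We have shown that, {\em once calibrated by sign flips, it is
exactly the most powerful test in both of the above classes,} including tests
that are not quadratic. It has the form \eqref{e:C}, so
Eqs.~\eqref{e:result}--\eqref{e:cost} apply to it. To first order in the
cross-covariances it is proportional to the OS.

\subsection{Phase statistics and fitted noise amplitudes}
\label{s:phase}

The statistic of Ref.~\cite{Ditta} is
$T_{\rm ph}=\sum_j\sum_{a<b}w_{ab,j}\cos(\phi_{aj}-\phi_{bj})$, where $j$
labels frequencies. That paper introduces a GX2 surrogate $Y_{\rm ph}$ by
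replacing each $e^{i\phi_{aj}}$ with a standard complex normal variable. It
finds the surrogate conservative for one array, but has no general bound.

For independent uniform phases, Sec.~\ref{s:comparison} applies with one
two-dimensional block for each pair $(a,j)$. The eigenvalues of a Hermitian
form, regarded as a real form, come in equal pairs. Therefore
\be
\Prob(T_{\rm ph}\ge t)\le\frac{2e^3}9\,\Prob(Y_{\rm ph}\ge t)
\ee
for all arrays, weights and thresholds. The constant cannot be replaced by 1.
For a single cosine of unit weight and $t=3/4$, the two probabilities are
$\arccos(3/4)/\pi\simeq0.230$ and $e^{-3/2}/2\simeq0.112$.

The same comparison protects the original calculation of Ref.~\cite{Hazboun}
in one case. Suppose that the noise is Gaussian, and that each covariance is
known up to an overall factor, which is fitted by maximum likelihood. The data
whitened with the fitted covariance are then uniform on a sphere of radius
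$\sqrt{\dim\mb r_a}$, and independent of the fitted factors. Conditioning on
these factors and using \eqref{e:six}, a nominal level $\alpha$ has true false
alarm probability at most $6\alpha$.

\section{Demonstration on model arrays}
\label{s:demo}

\subsection{Two and three pulsars}

The last guarantee fails if the shape of the covariance is wrong. Take two
pulsars with $N$ samples each, modelled as white noise of fitted variance, and
let $\tilde{\mb S}_{12}$ be a positive multiple of $\mb 1$. Then
$\hat\rho=\sqrt N\,\mb r_1^T\mb r_2/(|\mb r_1||\mb r_2|)$. Suppose that the
true residuals are independent Gaussian multiples of one waveform, an
idealization of steep red noise. Then $\hat\rho=\sqrt N$ with probability
$1/2$. The model-based GX2 distribution has zero mean and unit variance, so it
assigns this outcome a $p$-value of at most $1/N$. Its error is unbounded,
whereas $p_\pm(\hat\rho)=1/2$ is correct.

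Three pulsars show that the constant in \eqref{e:result} is nearly the best
possible. Give them identical sampling and noise models, and equal separations
at which the Hellings-and-Downs correlation is positive. Let each $\mb r_a$ be
the same waveform times an independent fair sign. With probability $1/4$ the
three signs agree. Up to a scale, we then have $C_{ab}=1$ for $a\ne b$,
$\hat\rho=3$, and eigenvalues $(2,-1,-1)$. Since $(v_2^2+v_3^2)/2$ is a unit
exponential variable,
\be
q(3)=\Big\langle\big(1-e^{3-v_1^2}\big)_+\Big\rangle
={\rm erfc}\sqrt{\frac32}-\frac{e^3}{\sqrt3}\,{\rm erfc}\frac3{\sqrt2}
\simeq0.05196\,.
\ee
So $c\,q(\hat\rho)$ can be valid in general only if $c\ge1/[4q(3)]>4.81$. The
constant 6 is within 25\% of optimal.

\subsection{Large arrays}

We finally show that the conditional distribution approaches a fixed GX2
distribution when many pulsars contribute. Let the $\mb r_a$ be independent
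and symmetric, and let $\tilde{\mb S}_{ab}$ be fixed. Let each $\mb P_a$ be
fixed, or an even function of $\mb r_a$ alone. Suppose that
$\mb P_a^{-1}\mb r_a=\mb V_a^{1/2}\mb z_a$, where $\mb V_a$ is a fixed matrix,
$\mb z_a$ has unit covariance, and
$\langle(\mb u^T\mb z_a)^4\rangle\le\kappa|\mb u|^4$ for every $\mb u$.

Our $p$-values do not depend on the scale of $\mb C$, so we may take
\be
C_{ab}=\mb z_a^T\tilde{\mb Q}_{ab}\mb z_b\,,\qquad
\tilde{\mb Q}_{ab}\propto\mb V_a^{1/2}\tilde{\mb S}_{ab}\mb V_b^{1/2}
\quad(a\ne b)\,,\qquad
\tilde{\mb Q}_{aa}=\mb 0\,,\qquad{\rm tr}\,\tilde{\mb Q}^2=2\,.
\ee
With $\|\cdot\|$ the Frobenius norm, the weights
$w_a\equiv\frac12\sum_b\|\tilde{\mb Q}_{ab}\|^2$ sum to one. They define an
effective number of pulsars, $M_{\rm eff}\equiv1/\sum_aw_a^2$. Let $q_0(t)$ be
the GX2 tail built from the eigenvalues of $\tilde{\mb Q}$. {\em Then, for an
absolute constant $c$,}
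\be
\Big\langle\sup_t|p_\pm(t)-q_0(t)|\Big\rangle+
\Big\langle\sup_t|q(t)-q_0(t)|\Big\rangle
\le c\left(\frac{\kappa^2}{M_{\rm eff}}\right)^{1/10}.
\label{e:limit}
\ee
For Gaussian noise with known covariances, $\mb V_a=\mb P_a^{-1}$ and
$\kappa=3$, and $q_0$ is precisely the null tail of Ref.~\cite{Hazboun}.

The proof uses Gaussian replacement~\cite{Rotar} and Hoeffding's device of two
independent randomizations~\cite{Hoeffding}. (See Ref.~\cite{DM} for related
limits with identically distributed data.) Consider any form
$F=\sum_{a<b}\mb x_a^T\mb H_{ab}\mb x_b$, with $\mb H_{ba}=\mb H_{ab}^T$ and
$\mb H_{aa}=\mb 0$. Let the $\mb x_a$ be independent and symmetric, with unit
covariance and with kurtosis at most $K\ge3$ in every direction.

Replace the $\mb x_a$ by standard normal vectors, one at a time. At step $a$,
the vector $\mb x_a$ enters $F$ through $\bs\beta_a^T\mb x_a$, where
$\bs\beta_a=\sum_b\mb H_{ab}\mb x_b$. By symmetry and
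$0\le\cos x-1+x^2/2\le x^4/24$, this step changes $\langle e^{iF}\rangle$ by
at most $K\langle|\bs\beta_a|^4\rangle/24$. Each component of $\bs\beta_a$ is
a sum of independent symmetric variables of kurtosis at most $K$, and so has
kurtosis at most $K$. Minkowski's inequality then gives
$\langle|\bs\beta_a|^4\rangle\le K(\sum_b\|\mb H_{ab}\|^2)^2$. The total
change is at most
\be
\frac{K^2}{24}\sum_a\Big(\sum_b\|\mb H_{ab}\|^2\Big)^2\,.
\label{e:replace}
\ee

Let $\varphi(\omega)$ be the characteristic function of
$\sum_{a<b}\zeta_a\zeta_bC_{ab}$ at fixed $\mb C$, where the $\zeta_a$ are
either fair signs or standard normal variables. Let $\varphi_0$ be the
characteristic function belonging to $q_0$. We use \eqref{e:replace} twice,
with $K=3\kappa$. The choice $\mb x_a=\zeta_a\mb z_a$ and
$\mb H_{ab}=\omega\tilde{\mb Q}_{ab}$ gives
\be
|\langle\varphi\rangle-\varphi_0|\le\Delta\equiv
\frac{K^2\omega^4}{6M_{\rm eff}}\,.
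\ee
Next take $\mb x_a=(\zeta_a\mb z_a,\zeta_a'\mb z_a)$, with $\zeta_a'$ an
independent copy of $\zeta_a$, and
$\mb H_{ab}=\omega\,{\rm diag}(\tilde{\mb Q}_{ab},-\tilde{\mb Q}_{ab})$. This
gives $\big|\langle|\varphi|^2\rangle-|\varphi_0|^2\big|\le4\Delta$. Together,
\be
\langle|\varphi-\varphi_0|^2\rangle\le6\Delta
=\frac{9\kappa^2\omega^4}{M_{\rm eff}}\,.
\ee

Esseen's smoothing inequality~\cite{Petrov} bounds the largest difference of
the two tails by a constant times the sum of two terms. One is
$\int_{-\omega_0}^{\omega_0}|\varphi-\varphi_0|\,{\rm d}\omega/|\omega|$. The
other is the largest probability that the distribution $q_0$ assigns to an
interval of length ${\rm const}/\omega_0$. A quadratic polynomial in normal
variables, with unit variance, falls in an interval of length $\delta$ with
probability at most ${\rm const}\times\sqrt\delta$~\cite{CW}. Each term on the
left of \eqref{e:limit} is therefore at most a constant times
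$\kappa\omega_0^2M_{\rm eff}^{-1/2}+\omega_0^{-1/2}$. The choice
$\omega_0=(M_{\rm eff}/\kappa^2)^{1/5}$ proves \eqref{e:limit}.

We can now compare detection probabilities with those of an analyst who knows
the noise. Take Gaussian data, and use their true autocovariances $\mb P_a$ in
the filter. Let ${\cal E}$ be the event that the tests
$p_\pm(\hat\rho)\le\alpha$ and $q_0(\hat\rho)\le\alpha$ disagree. Under the
null hypothesis $q_0(\hat\rho)$ is uniform, so \eqref{e:limit} implies
$\Prob_0({\cal E})\to0$ as $M_{\rm eff}\to\infty$.

With GWB correlations, the whitened data have covariance
$\mb 1+\bar\rho\,\tilde{\mb Q}$, where $\bar\rho$ is the expected
signal-to-noise ratio. This covariance has no eigenvalue below $1/2$, because
the pulsar term makes at least half of each $\mb P_a$ uncorrelated between
pulsars. Since $x-\ln(1+x)\le x^2$ for $x\ge-1/2$, the Kullback-Leibler
divergence of the signal distribution from the null distribution is at most
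$\frac12\bar\rho^2\,{\rm tr}\,\tilde{\mb Q}^2=\bar\rho^2$. Reducing the data
to the indicator of ${\cal E}$ cannot increase the divergence, so
\be
\Prob_{\rm gw}({\cal E})\le
\frac{\bar\rho^2+\ln2}{\ln[1/\Prob_0({\cal E})]}\,.
\ee
Thus, {\em for fixed $\alpha$ and bounded $\bar\rho$, the difference between
the two detection probabilities vanishes as $M_{\rm eff}\to\infty$.}

\section{Discussion}
\label{s:discussion}

We have found the null distribution of the OS without assuming that the noise
is Gaussian, correctly modelled or known in advance. The only input is the
matrix of pulsar-pair terms, which an OS analysis already computes. Its
eigenvalues give the valid analytic $p$-value $6\,q(\hat\rho)$. A $5\sigma$
claim based on this bound needs $q\lesssim4.8\times10^{-8}$, a nominal
$5.3\sigma$. Equation~\eqref{e:phat} removes the factor of six at modest cost.
In either case, errors in the noise model can reduce the sensitivity, but they
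cannot raise the false alarm probability above its stated value.

Some assumptions remain. Clock and ephemeris errors correlate the pulsars, and
they lie outside our null hypothesis, as they lie outside that of
Ref.~\cite{Hazboun}. The noise must be fitted with a sign-symmetric model that
has no inter-pulsar correlations, or (ii) can fail.

One-sided disturbances, such as scattering events, violate (i), but their
effect is limited if few pulsars are involved. Suppose that $j\ge1$
unidentified pulsars have arbitrary noise, and that the distribution is still
invariant under flips of the others. The probabilities that $\bs\epsilon\mb r$
gives $p_\pm\le\alpha$ sum to at most $2^M\alpha$. Flipping all signs leaves
$\mb C$ unchanged, so each of the $2^{M-j+1}$ patterns that are constant on
the $j$ pulsars contributes the actual false alarm probability. That
probability is therefore at most $2^{j-1}\alpha$.

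We have not determined the best constant in \eqref{e:main}, which lies between
$4.81$ and $6$. We have also not analyzed real or simulated data. Validity and
the optimality result of Sec.~\ref{s:optimal} hold for every $M$, but the
equality of detection probabilities in Sec.~\ref{s:demo} is asymptotic.
Simulations will be needed to measure the sensitivity for present-day arrays,
and to see how conservative $6\,q(\hat\rho)$ is for them.

\appendix

\section{An inequality for the complementary error function}
\label{s:appendix}

Here we prove \eqref{e:54}. Denote its left side by $I(u)$, and recall that
$d=5/2$. We need the tabulated values $\tau(1/2)\simeq0.317311$ and
$\tau(3/2)\simeq0.0832645$.

For $u\le1/2$, the bound $\tau\le1$ gives
$I(u)\le d^3=15.625<54\,\tau(1/2)\le54\,\tau(u)$. For $u\ge d$, log-convexity
makes $\tau(u-v)/\tau(u)$ nonincreasing in $u$ for each $v\in[0,d]$, so
$I(u)/\tau(u)\le I(d)/\tau(d)$. It remains to treat $1/2\le u\le5/2$.

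In this range $U+d-u\ge0$, and therefore
\be
I(u)=P(d-u)-J(u)\,\tau(u)\,,
\ee
where
\begin{align}
P(x)&\equiv\langle(U+x)^3\rangle=x^3+\tfrac32x^2+\tfrac94x+\tfrac{15}8\,,\\
J(u)&\equiv3\int_0^\infty(d+v)^2\,\frac{\tau(u+v)}{\tau(u)}\,{\rm d}v
=\big\langle(U+d-u)^3\,\big|\,U\ge u\big\rangle-d^3\,.
\end{align}
By log-convexity, $J$ is nondecreasing. Integration by parts gives
\be
\langle U^{j+1}1_{U\ge u}\rangle=\big(j+\tfrac12\big)\langle U^j1_{U\ge u}\rangle
+\frac{u^{j+1/2}e^{-u}}{\sqrt\pi}\,,
\ee
from which
\be
J(1/2)=\frac{19}4+\frac{117}4\,\frac{(2\pi e)^{-1/2}}{\tau(1/2)}
=27.05\ldots>27\,.
\ee
It is thus enough to show that $P(d-u)\le81\,\tau(u)$.

Put $y\equiv3/2-u$, so that $|y|\le1$ and
\be
P(d-u)=6.625+8.25\,y+4.5\,y^2+y^3\,.
\ee
The convex function $\ln\tau$ lies above its tangent at $3/2$. Hence
$\tau(u)\ge\tau(3/2)\,e^{\mu y}$, where
\be
\mu=\frac{e^{-3/2}}{\sqrt{3\pi/2}\;\tau(3/2)}\simeq1.23446\,.
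\ee
The exponential lies above its fifth-order Taylor polynomial, which implies
$e^x\ge1+x+x^2/2+x^3/6+x^4/32$ for $x\ge-5/4$. Therefore
\be
81\,\tau(u)-P(d-u)\ge c_0+c_1y+c_2y^2+c_3y^3+c_4y^4\,,
\ee
with $(c_0,\dots,c_4)\simeq(0.1194,\,0.0757,\,0.6389,\,1.1146,\,0.4894)$. For
$|y|\le1$ the right side is at least
\be
(0.119-0.076)+y^2\big(0.638-1.115\,|y|+0.489\,y^2\big)\,.
\ee
The last bracket decreases with $|y|$ on $[0,1]$ and equals $0.012$ at
$|y|=1$. The expression is positive, which completes the proof of
\eqref{e:54}.

\end{document}
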